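\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Prog}{Prog}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Span}{span}

\title{Relative Lonely Runner spectra in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a subtorus $T\subseteq(\R/\Z)^n$, write $D(T)$ for its $L^\infty$-distance from $(1/2,\ldots,1/2)$. The relative Lonely Runner spectrum $\cS_k(U)$ collects the values of $D$ on the $k$-dimensional proper subtori of a fixed subtorus $U$. Jain and Kravitz described this set when $\dim U=2$, and Trakulthongchai did so whenever the codimension $c=\dim U-k$ is $1$.

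We prove a structure theorem in every codimension: all of $\cS_k(U)$ is contained in a single rational M\"obius image of the ordinary spectrum of $c+1$ runners. When $c\geq2$ and $D$ has finitely many minimizers on $U$, we also determine, up to finitely many exceptions, which fractions $a/b$ with $b\geq a^{c/(c-1)+\varepsilon}$ lie in $\cS_k(U)-D(U)$. Finally, we give a $3$-dimensional $U$ whose spectrum is not a finite union of M\"obius images of ordinary spectra, even up to a finite set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lonely Runner Conjecture}
Write $\T:=\R/\Z$ and $\N:=\{1,2,\ldots\}$. For a point or closed subset $X$ of $\T^n$, let $D(X)$ be its $L^\infty$-distance from $(1/2,\ldots,1/2)$. A subtorus $T$ is \emph{proper} if it lies in no coordinate hyperplane, or equivalently if $D(T)<1/2$. Suppose that $n$ runners leave a common point of a unit circular track with nonzero integer speeds $v_1,\ldots,v_n$. Their positions trace out a proper $1$-dimensional subtorus $T$, and $1/2-D(T)$ is the largest distance that they ever simultaneously keep from the start. The Lonely Runner Conjecture of Wills \cite{wills} and Cusick \cite{cusick} says that this distance is at least $1/(n+1)$.

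Let $\cS_k(n)$ be the set of values of $D$ on the $k$-dimensional proper subtori of $\T^n$. The conjecture concerns the maximum of $\cS_1(n)$. Kravitz \cite{kravitz} began the study of the whole set, and his work and that of Fan and Sun \cite{FS} revealed a good deal of arithmetic structure. The simplest case is
\[
\cS_1(2)=\{0\}\cup\{1/(4j+2):j\in\N\}.
\]
Repeating a speed shows that $\cS_1(n)\subseteq\cS_1(n+1)$. The sets of accumulation points satisfy
\begin{equation}\label{eq:acc}
\cS_1(n-1)\subseteq\acc(\cS_1(n))\quad\text{and}\quad\acc(\cS_k(n))\subseteq\cS_{k+1}(n),
\end{equation}
by \cite{kravitz} and by Giri and Kravitz \cite{GK}, respectively.

\subsection{Relative Lonely Runner spectra}
For a proper subtorus $U\subseteq\T^n$, Jain and Kravitz \cite{JK} introduced the \emph{relative spectrum}
\[
\cS_k(U):=\{D(T):T\subseteq U\text{ is a $k$-dimensional proper subtorus}\}.
\]
These sets control $\cS_1(n)$ locally. As explained in \cite[Section 1.2]{JK}, the arguments of \cite{GK} give, for each $d\in\acc(\cS_1(n))$, some $\varepsilon>0$ and finitely many proper subtori $U_j$ with $\dim U_j\geq2$ and $D(U_j)=d$ such that
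\begin{equation}\label{eq:local}
\cS_1(n)\cap(d,d+\varepsilon)=\bigcup_j\cS_1(U_j)\cap(d,d+\varepsilon).
\end{equation}

We call $c:=\dim U-k$ the \emph{codimension} of $\cS_k(U)$. Put $\Prog(\alpha,\beta):=\{\alpha j+\beta:j\in\Z_{\geq0}\}$. The main theorem of \cite{JK} says that if $\dim U=2$, then $\cS_1(U)$ has finite symmetric difference with a finite union
\begin{equation}\label{eq:JK}
\bigcup_i\bigl(D(U)+1/\Prog(\alpha_i,\beta_i)\bigr),\qquad \alpha_i,\beta_i\in\mathbb{Q}_{>0}.
\end{equation}
Trakulthongchai \cite{Tra} extended this to all spectra of codimension $1$. Jain and Kravitz posed the problem of finding a structure theorem for $\cS_1(U)$ when $\dim U=3$. They suggested that it might resemble a finite union of simple transforms of $\cS_1(3)$.

\subsection{Main results}
Our main theorem applies to every relative spectrum of positive codimension. For $K\in\N$, define the M\"obius transformation
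\[
\mu_K(s):=\frac{Ks}{1-2s}.
\]

\begin{theorem}\label{thm:main}
Let $U\subseteq\T^n$ be a proper subtorus, let $1\leq k<\dim U$, and set $c:=\dim U-k$. Then there is $K_0\in\N$ such that
\[
\cS_k(U)\subseteq D(U)+\mu_K\bigl(\cS_1(c+1)\bigr)
\]
for every $K\in K_0\N$.
\end{theorem}

There is no exceptional set, and one transformation handles all of the accumulation points of $\cS_k(U)$ at once. For $c=1$, the right-hand side consists of $D(U)$ and a single reciprocal progression. The number $c+1$ cannot be lowered: by \eqref{eq:acc}, applying $\acc$ a total of $c$ times empties $\cS_1(c)$ but not $\cS_1(\T^{c+1})$.

Yi, Gill, Kim, and Bu \cite{YGKB} recently showed that the nonzero elements of $\cS_1(3)$ are the numbers $q/(2(qH-2xy))$, for integers with $H\geq3$ odd, $0\leq x<q$, $\gcd(x,q)=1$, $0\leq y\leq q/2$, and $x+y<H$. Writing $H=2N+1$ and applying $\mu_{4K}$ makes Theorem~\ref{thm:main} explicit in codimension $2$, and in particular for the $3$-dimensional subtori that Jain and Kravitz asked about.

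\begin{corollary}\label{cor:two}
Let $U$ be a proper subtorus of dimension $k+2\geq3$. Then there is $K\in\N$ such that every element of $\cS_k(U)\setminus\{D(U)\}$ has the form
\[
D(U)+\frac{K}{N-xy/q}
\]
with $N,q\in\N$ and integers $0\leq x<q$ and $0\leq y\leq q/2$ satisfying $x+y\leq2N$.
\end{corollary}

Combining Theorem~\ref{thm:main} with \eqref{eq:local} constrains $\cS_1(n)$ near every accumulation point. The corresponding result \cite[Corollary 1.2]{JK} requires $d\notin\cS_3(n)$.

\begin{corollary}\label{cor:acc}
Let $d\in\acc(\cS_1(n))$, and let $m$ be the largest integer with $d\in\cS_m(n)$. Then there are $\varepsilon>0$ and $K\in\N$ such that $\cS_1(n)\cap(d,d+\varepsilon)\subseteq d+\mu_K(\cS_1(m))$.
\end{corollary}

Our second theorem says which values actually occur. Put
\[
Z(U):=\{x\in U:D(x)=D(U)\}\quad\text{and}\quad\mathcal{Q}_\kappa:=\{a/b:a,b\in\N,\ b\geq a^\kappa\}.
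\]
For $\kappa>1$, the set $\mathcal{Q}_\kappa$ has only finitely many elements above any positive threshold. When $Z(U)$ is finite, the reciprocals of progressions in \eqref{eq:JK} are replaced by sets of quotients of two progressions.

\begin{theorem}\label{thm:exact}
Let $U$ be a proper subtorus with $Z(U)$ finite, let $k\geq1$, and suppose that $c:=\dim U-k\geq2$. Then there is a nonempty finite union
\[
\mathcal{P}=\bigcup_i\gamma_i\,\frac{\Prog(M,a_i)}{\Prog(M,b_i)},\qquad M,a_i,b_i\in\N,\quad\gamma_i\in\mathbb{Q}_{>0},
\]
with the following properties.
\begin{enumerate}
\item Every sufficiently small positive element of $\cS_k(U)-D(U)$ lies in $\mathcal{P}$.
\item For every $\kappa>c/(c-1)$, the sets $(\cS_k(U)-D(U))\cap\mathcal{Q}_\kappa$ and $\mathcal{P}\cap\mathcal{Q}_\kappa$ have finite symmetric difference.
\end{enumerate}
\end{theorem}

One might hope to drop the hypothesis on $Z(U)$, or to turn Theorem~\ref{thm:main} into an equality by allowing several M\"obius images and finitely many exceptions. Both are impossible, already in dimension $3$.

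\begin{theorem}\label{thm:example}
Let
\[
U:=\{(x,2x,3x,2x+2y,y,2y,3y,z):x,y,z\in\T\}\subseteq\T^8.
\]
Then $\cS_1(U)$ has only finitely many accumulation points, but it is not contained in a finite union of rational M\"obius images of $\cS_1(2)$. Moreover, the conclusion of Theorem~\ref{thm:exact} fails for $\cS_1(U)$, even if $\mathcal{P}$ is allowed to be empty.
\end{theorem}

For $j\geq3$, the set $\cS_1(j)$ has infinitely many accumulation points. So this $\cS_1(U)$ does not have finite symmetric difference with any finite union of rational M\"obius images of ordinary spectra. Thus, if ``simple transform'' means M\"obius image, the suggestion of Jain and Kravitz is true as a containment and false as an equality.

\subsection{Comparison with previous work}
The proofs in \cite{JK,Tra} reduce to approximating minima on finitely many fixed circles, which is a feature of codimension $1$. The spectra that they describe have at most one accumulation point; see \cite{JK,Cor} for explicit computations. In higher codimension, Trakulthongchai \cite{Tra} showed that $\cS_k(n)\setminus\{0\}$ is a countable union of reciprocal progressions.

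Giri and Kravitz \cite{GK} showed that the analogue of $\cS_k(n)$ for closed subgroups depends only on $n-k$, and they asked whether the same holds for subtori. The closest precursor of Theorem~\ref{thm:main} is the identity $\cS_{n-2}(n)=\cS_1(3)$ from \cite{YGKB}, which concerns $U=\T^n$ and $c=2$. As in that paper, we use the zonotope formulation of the problem (see \cite{HM}) and build new runners from the lattice points near a face of first contact. For $U=\T^n$, Theorem~\ref{thm:main} complements a trivial inclusion to give
\[
\cS_1(n-k+1)\subseteq\cS_k(n)\subseteq\mu_K(\cS_1(n-k+1)).
\]

\subsection{Future directions}
We do not obtain an exact description of all of $\cS_k(U)$, and we do not know the best exponent in Theorem~\ref{thm:exact}. It would also be interesting to decide whether $\cS_k(U)$ must contain a M\"obius image of $\cS_1(c+1)$ when $Z(U)$ is finite.

\subsection{Organization of the paper}
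Sections~\ref{sec:main}, \ref{sec:exact}, and~\ref{sec:example} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:exact}, and~\ref{thm:example}, respectively. Throughout, $|\cdot|$ is the maximum norm of a vector or matrix, and $\|\cdot\|$ is the distance to the nearest integer.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof strategy}
Let $T\subseteq U$ have codimension $c$, and suppose that $t:=D(T)-D(U)>0$. Near a point where $T$ attains its $D$-value, the sublevel set of $D$ is a polyhedron that $T$ touches but does not enter. We rescale this picture by a fixed multiple of $1/t$ and project along $T$. Part of the touching face becomes a lattice polytope in a lattice of rank at most $c$, and a region next to it is free of lattice points. We then forget $U$ and fit a zonotope with at most $c+1$ generators into this region. The zonotope encodes the required runners.

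The following definition connects the two halves. Fix $c$, and put $R:=5c^2$. A real number $X>0$ is \emph{admissible} if there are
\begin{itemize}
\item a lattice $L$ of rank $r$ with $1\leq r\leq c$, and a vector $e\in L$;
\item an $(r-1)$-dimensional polytope $F$ with vertices in $L$, which contains $Xe$ and whose affine hull avoids $0$;
\end{itemize}
such that
\begin{equation}\label{eq:free}
-\delta e+\frac RX(p-\delta p')\notin L\qquad\text{for all }0<\delta\leq\tfrac12\text{ and }p,p'\in F-Xe.
\end{equation}

\subsection{Subtori and lattice polytopes}
The subtori of $\T^m$ of codimension $c$ are the sets $\{x:Ax\in\Z^c\}$, where $A:\Z^m\to\Z^c$ is a surjective linear map. We need the following standard quantitative form of Kronecker's theorem (compare \cite[Section 4]{GK}).

\begin{lemma}\label{lem:box}
Suppose that a subtorus $T\subseteq\T^m$ misses a box $\{x:\|x_i-p_i\|\leq\rho_i\text{ for all }i\}$, where all $\rho_i>0$. Then some primitive $\lambda\in\Z^m$ with $|\lambda_i|\leq C_m/\rho_i$ for all $i$ vanishes on $T$. Here $C_m$ depends only on $m$.
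\end{lemma}

\begin{proof}
Fix a smooth function $\psi$ of integral $1$ supported on $[-1,1]^m$. Dilating, translating, and periodizing $\psi$ gives a function of integral $1$ supported on the box. Its mean over $T$ is zero, and this mean is the sum of its Fourier coefficients over the annihilator $T^\perp$. Hence
\[
\sum_{\lambda\in T^\perp\setminus\{0\}}|\widehat\psi(\rho_1\lambda_1,\ldots,\rho_m\lambda_m)|\geq1.
\]
Since $\widehat\psi$ decays rapidly, the lattice of points $(\rho_i\lambda_i)_i$ with $\lambda\in T^\perp$ has a nonzero vector of norm at most $C_m$. As $T$ is connected, we may divide the resulting $\lambda$ by the gcd of its entries.
\end{proof}

We also use a theorem of Bruns and Gubeladze. A lattice simplex is \emph{unimodular} if its edge vectors at a vertex form a basis of the lattice.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:BG}
For each $j\in\N$ there is $N_j\in\N$ with the following property. If $F\subseteq\R^j$ is a $j$-dimensional polytope with vertices in $\Z^j$ and $N\geq N_j$ is an integer, then $NF$ is a union of unimodular simplices.
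\end{theorem}

\subsection{From admissible numbers to runners}

\begin{proposition}\label{prop:realize}
There is $N^*=N^*(c)\in\N$ such that $1/(4NX+2)\in\cS_1(c+1)$ for every admissible $X$ and every integer $N\geq N^*$.
\end{proposition}

\begin{proof}
Let $L,r,e,F$ witness the admissibility of $X$. If $r=1$, then \eqref{eq:free} with $p=p'=0$ forces $L=\Z e$. Thus $X\in\N$ and $1/(4NX+2)\in\cS_1(2)$. So assume that $r\geq2$. Let $h:L\to\Z$ be the surjective linear map that is constant and positive on $F$.

Apply Theorem~\ref{thm:BG} in the affine hull of $F$. For $N\geq N^*$, the point $NXe$ lies in a simplex contained in $NF$ with vertices $w,w+e_1,\ldots,w+e_{r-1}\in L$, where the $e_i$ form a basis of $\ker h$. Take $w$ to be a vertex with the largest barycentric coordinate. Then
\[
NXe=w+\sum_i\theta_ie_i,\qquad\theta_i\geq0,\qquad\sum_i\theta_i\leq1-\frac1r.
\]
It follows that
\begin{equation}\label{eq:room}
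\sum_i\xi_ie_i\in RN(F-Xe)\qquad\text{whenever }-\theta_i\leq\xi_i\leq5\text{ for all }i,
\end{equation}
since the numbers $\theta_i+\xi_i/R$ are then nonnegative with sum at most $1$.

Put $Y:=2NX+1$ and
\[
g:=2w+e+\sum_ie_i=Ye+\sum_i(1-2\theta_i)e_i.
\]
Then $H:=h(g)=2h(w)+h(e)\geq3$. There is an integer $H_1$ coprime to $H$ with $s:=H_1/H\in[1/6,5/6]$: take $(H-1)/2$, $H/2-1$, or $H/2-2$ according as $H$ is odd, $0$ modulo $4$, or $2$ modulo $4$. Choose $g_1\in L$ with $h(g_1)=H_1$, and reduce it modulo $\ker h$ so that
\[
g_1=sg+\sum_i\beta_ie_i,\qquad|\beta_i|\leq\tfrac12.
\]
Set $g_2:=g-g_1$.

Let $A:\Z^{r+1}\to L$ send the standard basis to $e_1,\ldots,e_{r-1},g_1,g_2$. This map is surjective because $h(g_1)$ and $h(g_2)$ are coprime. So $T':=\{x\in\T^{r+1}:Ax\in L\}$ is a $1$-dimensional subtorus. We have $A(1,\ldots,1)\equiv e\pmod{2L}$. Writing points of $T'$ as $\frac12((1,\ldots,1)+x)$ therefore gives
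\[
2D(T')=\min\{|x|:x\in\R^{r+1},\ Ax\in e+2L\}.
\]
The vector $Y^{-1}(2\theta_1-1,\ldots,2\theta_{r-1}-1,1,1)$ is mapped to $e$, so $2D(T')\leq1/Y$.

Suppose that $|x|<1/Y$ and $Ax\in e+2L$. Replacing $x$ with $-x$ if necessary, we may assume that $h(Ax)\geq0$. Write
\[
Yx=(2u_1-1,\ldots,2u_{r-1}-1,\,1-2b_1,\,1-2b_2),\qquad u_i,b_1,b_2\in(0,1),
\]
and put $\delta:=sb_1+(1-s)b_2$. Since $Yh(Ax)=(1-2\delta)H$, we have $0<\delta\leq1/2$. Also $b_1,b_2\leq6\delta$. Substituting the expressions for $g_1,g_2,g$ gives
\[
\frac{Ax-e}{2}=-\delta e+\frac1Y\sum_i(u_i-\theta_i+\delta\gamma_i)e_i,\qquad\gamma_i:=2\theta_i-1+\frac{(b_2-b_1)\beta_i}{\delta}\in[-4,4].
\]
The sum equals $\sum_i\xi_ie_i-\delta\sum_i4e_i$, where $\xi_i:=u_i-\theta_i+\delta(\gamma_i+4)\in[-\theta_i,5]$. By \eqref{eq:room}, both $\sum_i\xi_ie_i$ and $\sum_i4e_i$ lie in $RN(F-Xe)$. Now $N/Y\leq1/X$, and $F-Xe$ is convex and contains $0$. So the lattice point $(Ax-e)/2$ violates \eqref{eq:free}.

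We conclude that $D(T')=1/(2Y)<1/2$. Hence $T'$ is proper, and $1/(4NX+2)\in\cS_1(r+1)\subseteq\cS_1(c+1)$.
\end{proof}

\subsection{From local minima to admissible numbers}
The essential feature of the next proposition is that $K$ does not depend on the matrix $A$.

\begin{proposition}\label{prop:extract}
Let $f=\max_i\ell_i$ be the maximum of finitely many rational linear forms on $\R^m$. Let $M\in\N$, $C\geq1$, and $0<\eta\leq1$. Then there is $K\in\N$ with the following property. Suppose that $A$ is an integer $c\times m$ matrix and that $z\in\R^m$ and $t:=f(z)>0$ satisfy
\begin{enumerate}
\item[(i)] $|z|\leq C$ and $MAz\in\Z^c$;
\item[(ii)] $f(z+u)\geq t$ whenever $|u|\leq\eta$ and $Au\in\Z^c$.
\end{enumerate}
Then $K/t$ is admissible.
\end{proposition}

\begin{proof}
The function $f$ is subadditive and positively homogeneous. Fix $\Lambda\geq1$ with $f(u)\leq\Lambda|u|$ for all $u$, so that $t\leq\Lambda C$. Choose integers
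\[
Q\geq2MC/\eta,\qquad K_1:=2RM\cdot Q!,\qquad K_2>4R\Lambda C/\eta.
\]
Consider all polytopes obtained by imposing integer bounds on the forms $\ell_i$ and on the coordinates. By Cramer's rule, there is $M_1\in\N$, depending only on the $\ell_i$, such that all of their vertices lie in $M_1^{-1}\Z^m$. Set $K:=K_1K_2M_1/M$ and $X:=K/t$.

We first construct $F$, $e$, and $L$. Put $y:=(K_2/t)z$ and $I:=\{i:\ell_i(z)=t\}$. Choose an integer translate of $[0,1]^m$ containing $y$. Let $\Phi$ be the set of points of this cube at which $\ell_i=K_2$ for $i\in I$ and $\ell_i\leq K_2$ for $i\notin I$. Define
\[
F:=K_1M_1A\Phi,\qquad e:=MAz.
\]
The vertices of $F$ lie in $K_1\Z^c$, and $Xe=K_1M_1Ay\in F$. If the affine hull of $F$ contained $0$, then some $u\in\ker A$ would satisfy $\ell_i(u)=K_2$ for all $i\in I$. We would then have $f(z-\varepsilon u)<t$ for small $\varepsilon>0$, contrary to (ii). So $E:=\Span F$ has dimension $r=\dim F+1\leq c$. The lattice
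\[
L:=\Z e+K_1(\Z^c\cap E)
\]
has rank $r$ and contains $e$ and the vertices of $F$.

It remains to verify \eqref{eq:free}. If $p=K_1M_1A(\phi-y)$ with $\phi\in\Phi$, then $p/X=MA\zeta$ for $\zeta:=(t/K_2)(\phi-y)$, and
\[
|\zeta|\leq t/K_2,\qquad f(z+\zeta)=t.
\]
A failure of \eqref{eq:free} thus gives two such vectors $\zeta,\zeta'$, a number $0<\delta\leq1/2$, and $j\in\Z$ and $v\in\Z^c$ with
\[
RMA(\zeta-\delta\zeta')=(\delta+j)e+K_1v.
\]
By Dirichlet's approximation theorem, there are integers $1\leq q\leq Q$ and $j'$ such that $\sigma:=q(\delta+j)/K_1-j'$ satisfies $|\sigma|<1/Q$. Put
\[
\beta:=qRM/K_1,\qquad u:=-\sigma Mz+\beta(\zeta-\delta\zeta').
\]
Then $\beta\leq1/2$ and $|\sigma|M\leq1/2$. Moreover,
\[
Au=j'e+qv\in\Z^c\quad\text{and}\quad|u|\leq MC/Q+t/K_2\leq\eta.
\]
Hence (ii) applies to both $u$ and $-u$.

Since $q$ divides $K_1$, we have $K_1\sigma/q\equiv\delta\pmod1$. So either $K_1\sigma/q=\delta$ or $|K_1\sigma/q|\geq1/2$. In the first case, $\sigma>0$ and $\beta\delta=RM\sigma$. Therefore
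\[
z+u=(1-\sigma M-\beta)z+\beta(z+\zeta)-RM\sigma\zeta',
\]
which gives
\[
f(z+u)\leq(1-\sigma M)t+RM\sigma\Lambda t/K_2<t.
\]
In the second case, $\sigma\neq0$ and $\beta\leq2RM|\sigma|$. Therefore
\[
f(z+\operatorname{sgn}(\sigma)u)\leq(1-|\sigma|M)t+3RM|\sigma|\Lambda t/K_2<t.
\]
Both cases contradict (ii).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d:=D(U)$. Let $\alpha_1,\ldots,\alpha_{2n}$ be the rational affine functions $\pm(x_i-1/2)-d$ on $\R^n$, and let $\alpha:=\max_i\alpha_i$. Then $\alpha(x)\geq D(x)-d$, with equality on $[0,1]^n$. Let $T\subseteq U$ be a $k$-dimensional proper subtorus, and put $t:=D(T)-d$. Since $\mu_K(0)=0$, we may assume that $t>0$. Choose $x\in[0,1]^n$ representing a point of $T$ with $\alpha(x)=t$.

We begin with an observation about any subtorus $V\supseteq T$, of dimension $m$, say. Fix a linear map $\iota:\R^m\to\R^n$ inducing an isomorphism $\T^m\to V$. There is an integer matrix $A$ with $m-k$ rows such that $\iota(u)\in T$ if and only if $Au$ is integral. The preimage of $V$ in $[0,1]^n$ is a finite union of rational polytopes, one for each integer translate of $\iota(\R^m)$ that meets the cube. Call these the \emph{pieces} of $V$. Suppose that $\tau$ lies in the same piece as $x$ and that $M\tau\in\Z^n$. Then $x=\tau+\iota(z)$, where $|z|$ is bounded in terms of $\iota$, and
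\begin{equation}\label{eq:hyp}
MAz\text{ is integral},\qquad\alpha(x+\iota(u))\geq t\text{ whenever $Au$ is integral}.
\end{equation}

For a piece $\Pi$ of $U$ and a set $I\subseteq\{1,\ldots,2n\}$, consider the system
\[
\tau\in\Pi,\qquad\alpha(\tau)\leq\eta,\qquad\alpha_i(\tau)\geq-\eta\quad(i\in I).
\]
There are finitely many such systems. By compactness, there is $\eta_0>0$ such that each one that is solvable for $\eta=\eta_0$ is also solvable for $\eta=0$. Fix a rational solution $\tau_{\Pi,I}$ for $\eta=0$ whenever there is a solution.

\smallskip
\emph{Case 1: $t\leq\eta_0$.} Take $V=U$. Let $\Pi$ be the piece containing $x$, and let $I:=\{i:\alpha_i(x)\geq-\eta_0\}$. Then $\tau:=\tau_{\Pi,I}$ exists, and $\alpha_i(\tau)=0$ for $i\in I$. So
\[
f(u):=\max_{i\in I}\alpha_i(\tau+\iota(u))
\]
is a maximum of rational linear forms, and $f(z)=t$. If $|\iota(u)|\leq\eta_0$, then $\alpha_i(x+\iota(u))<0$ for all $i\notin I$. Thus \eqref{eq:hyp} gives the hypotheses of Proposition~\ref{prop:extract}, with $f,M,C,\eta$ depending only on $U,\Pi,I$.

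\smallskip
\emph{Case 2: $t>\eta_0$.} Now $T$ misses a fixed nonempty open subset of $U$. By Lemma~\ref{lem:box}, it lies in one of finitely many subtori $V$ of codimension $1$ in $U$. The matrix $A$ now has $c-1$ rows, and we use the spare row to homogenize. Fix in advance a rational point in each piece of each $V$, and let $\tau$ be the one in the piece containing $x$. The function
\[
f(u,u_0):=\max_i\bigl(\alpha_i(\tau+\iota(u))+(u_0-1)\alpha_i(\tau)\bigr)
\]
is a maximum of rational linear forms on $\R^m\times\R$, and $f(u,1)=\alpha(\tau+\iota(u))$. Apply Proposition~\ref{prop:extract} to the point $(z,1)$ and the block matrix $A\oplus(1)$, with $\eta=1/2$. Every perturbation allowed in (ii) has last coordinate $0$, so the hypotheses again follow from \eqref{eq:hyp}.

\smallskip
We have used only finitely many choices of $(f,M,C,\eta)$. So there is a finite set $\mathcal{K}\subseteq\N$, independent of $T$, such that $K'/t$ is admissible for some $K'\in\mathcal{K}$. Put $K_0:=4N^*\prod_{K'\in\mathcal{K}}K'$. For $K\in K_0\N$, Proposition~\ref{prop:realize} with $N=K/(4K')$ shows that $s:=1/(K/t+2)$ lies in $\cS_1(c+1)$. Finally, $t=\mu_K(s)$.
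\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\subsection{General setup}
We will write each small element of $\cS_k(U)-D(U)$ as $\gamma a_0/b_0$, with $\gamma$ in a finite set. We will then deform the corresponding subtorus to realize other pairs $(a,b)$ in the residue class of $(a_0,b_0)$.

Identify $U$ with $\T^m$, where $m=c+k$, and write $d:=D(U)$ and $Z:=Z(U)$. The set $Z$ is a finite union of rational polytopes, so its finitely many points are rational. Fix $M\in\N$ that annihilates all of them. For $\tau\in Z$ and small $u\in\R^m$ we have $D(\tau+u)=d+f_\tau(u)$, where $f_\tau$ is a maximum of integer linear forms and is positive away from $0$. So $P_\tau:=\{f_\tau\leq1\}$ is a rational polytope with $0$ in its interior.

By compactness, there is $0<t_0<1/2-d$ such that $\{D\leq d+t\}=\bigcup_\tau(\tau+tP_\tau)$ for $0\leq t\leq t_0$. For a subtorus $T\subseteq U$, put
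\[
t(T):=\min\{f_\tau(u):\tau\in Z,\ u\in\R^m,\ \tau+u\in T\}.
\]
Then $D(T)-d=t(T)$ whenever either side is less than $t_0$.

For a $c\times m$ matrix we write $A=(\lambda;B)$, where $\lambda$ is the first row and $B$ consists of the other rows. Fix a $k$-dimensional subtorus $T_0$, not necessarily proper, that misses $Z$. Let $A_0=(\lambda_0;B_0)$ be a surjective integer matrix defining $T_0$, and let $(\tau_0,u_0)$ attain $t(T_0)$. The vector $A_0u_0$ is rational and nonzero. After multiplying $A_0$ by an element of $\mathrm{GL}_c(\Z)$, we may therefore assume that
\[
B_0u_0=0,\qquad\lambda_0(u_0)>0.
\]
Let $Z_0:=\{\tau\in Z:B_0\tau\in\Z^{c-1}\}$, which contains $\tau_0$. For $\tau\in Z_0$, let $r_\tau$ be the fractional part of $-\lambda_0(\tau)$. It is nonzero because $\tau\notin T_0$. For real matrices $A=(\lambda;B)$ with $B$ of rank $c-1$, define
\begin{equation}\label{eq:Psi}
\Psi(A):=\max\{\lambda(y)/r_\tau:\tau\in Z_0,\ y\in P_\tau\cap\ker B\}.
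\end{equation}
This function is continuous, since $0$ is interior to each $P_\tau$.

\subsection{A formula for $D(T)$}

\begin{lemma}\label{lem:formula}
We have $t(T_0)=1/\Psi(A_0)$. Moreover, there is a constant $C$ with the following property. Let $A=(\lambda;B)\equiv A_0\pmod M$ be an integer matrix such that $B$ has rank $c-1$, $\lambda(\Z^m\cap\ker B)=\Z$, and $\Psi(A)\geq C|B|$. Then $d+1/\Psi(A)\in\cS_k(U)$.
\end{lemma}

\begin{proof}
We prove the second statement first. Let $V\subseteq\T^m$ be the image of $\ker B$. The hypothesis on $\lambda$ makes $T:=\{x\in V:\lambda(x)\in\Z\}$ a $k$-dimensional subtorus. The group $\{x:Bx\in\Z^{c-1}\}$ has $[\Z^{c-1}:B\Z^m]$ components. This index is coprime to $M$, because $B\equiv B_0$ is surjective modulo $M$. So the $M$-torsion points of the group lie in its identity component $V$, and in particular $Z_0\subseteq V$. If $(\tau,y)$ attains \eqref{eq:Psi}, then $\tau+y/\Psi(A)\in T$. Hence $t(T)\leq1/\Psi(A)$.

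Now let $(\tau,u)$ attain $t(T)$. Then $MBu$ is integral and $|u|=O(1/\Psi(A))$, so $Bu=0$ if $C$ is large. Since $D$ is even, we may replace $(\tau,u)$ with $(-\tau,-u)$ to ensure that $\lambda(u)\geq0$. Then $\tau\in Z_0$ and $\lambda(u)\equiv r_\tau\pmod1$, so $\lambda(u)\geq r_\tau>0$. Taking $y=u/t(T)$ in \eqref{eq:Psi} gives $\Psi(A)\geq1/t(T)$. Thus $t(T)=1/\Psi(A)$. This is less than $t_0$ for large $C$, so $T$ is proper and $D(T)=d+1/\Psi(A)$.

The same two inequalities prove the first statement. No lower bound on $\Psi(A_0)$ is needed there, since we have already arranged that $B_0u_0=0$.
\end{proof}

Several faces may tie in \eqref{eq:Psi}. The next lemma selects one that remains optimal on an open set of matrices.

\begin{lemma}\label{lem:face}
There are $\tau\in Z_0$, a $(c-1)$-dimensional face $G$ of $P_\tau$, and a nonempty open set $\Omega$ of real $c\times m$ matrices with the following properties.
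\begin{enumerate}
\item Some rational point $y_0\in G\cap\ker B_0$ satisfies $\Psi(A_0)=\lambda_0(y_0)/r_\tau$.
\item For each $(\lambda;B)\in\Omega$, the space $\ker B\cap\Span G$ is a line. It contains a point $y\in G$, and $\Psi(\lambda;B)=\lambda(y)/r_\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $A$ \emph{generic} if $B$ has maximal rank on the linear span of every face of every $P_\tau$. The generic matrices form a dense open set. The maximum in \eqref{eq:Psi} is attained at a vertex $y$ of some $P_\tau\cap\ker B$. This vertex lies in the relative interior of a proper face $G$ of $P_\tau$, and $\ker B\cap\Span G=\R y$. If $A$ is generic, it follows that $\dim G=c-1$.

For $\tau\in Z_0$ and a $(c-1)$-dimensional face $G$ of $P_\tau$, let $\mathcal{C}_{\tau,G}$ be the set of matrices for which \eqref{eq:Psi} is attained at $\tau$ and a point of $G$. By continuity, it is closed in the domain of $\Psi$. These finitely many sets cover the generic matrices, so the union of their interiors is dense. Hence $A_0$ is a limit of interior points of some $\mathcal{C}_{\tau,G}$, and in particular $A_0\in\mathcal{C}_{\tau,G}$. The maximizers for $A_0$ in $G$ form a nonempty rational polytope, which gives (1). For (2), let $\Omega$ be the set of generic interior points of $\mathcal{C}_{\tau,G}$ at which $\Psi>0$.
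\end{proof}

After an integral change of coordinates, $\Span G=\R^c\times\{0\}$, and the first coordinate is equal on $G$ to a positive rational $\rho$ determined by $G$. Let $v_0$ be the primitive integer vector in the direction of $y_0$. Let $a_0$ be its first coordinate, and put $b_0:=\lambda_0(v_0)$ and $\gamma:=r_\tau/\rho$. Then $a_0,b_0\in\N$ and
\begin{equation}\label{eq:value}
t(T_0)=\gamma a_0/b_0.
\end{equation}
As $T_0$ varies, $\gamma$ takes only finitely many values.

\subsection{Prescribing the numerator and denominator}
We use the following sieve bound, which plays a similar role in \cite[Section 2.4]{JK}. Suppose that at most one residue class is forbidden modulo each prime dividing $q$. By inclusion--exclusion, any $H$ consecutive integers include at least
\begin{equation}\label{eq:sieve}
H\varphi(q)/q-2^{\omega(q)}
\end{equation}
permitted ones. Here $\varphi$ is Euler's function and $\omega(q)$ is the number of primes dividing $q$. Both $q/\varphi(q)$ and $2^{\omega(q)}$ are $q^{o(1)}$.

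\begin{proposition}\label{prop:prescribe}
Let $\kappa>c/(c-1)$. Suppose that $(a,b)\equiv(a_0,b_0)\pmod M$, that $b\geq a^\kappa$, and that $a$ is sufficiently large in terms of $U,T_0,\kappa$. Then $d+\gamma a/b\in\cS_k(U)$.
\end{proposition}

\begin{proof}
Property (2) of Lemma~\ref{lem:face} is preserved when $\lambda$ and $B$ are separately multiplied by positive scalars, so we may enlarge $\Omega$ to be invariant under such scalings. Fix $A^*\in\Omega$ and $y^*\in\R^c\times\{0\}$ with $y^*_1=1$ and $A^*y^*=(1,0,\ldots,0)$. Fix $0<\eta<1/2$, small in terms of $A^*$ and $\Omega$. Put $Y:=b/a\geq a^{\kappa-1}$, and note that $b\leq Y^{\kappa/(\kappa-1)}$. Since $\kappa-1>1/(c-1)$, we can fix $\varepsilon>0$, depending only on $c$ and $\kappa$, so that
\[
S:=a^{1/(c-1)+c\varepsilon}\leq Y^{1-3\varepsilon}.
\]

\emph{Step 1: choosing the optimal direction.} Consider the integer vectors
\[
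v=(a,v_2,\ldots,v_c,0,\ldots,0)\equiv v_0\pmod M
\]
such that $|v/a-y^*|\leq\eta$ and every common prime factor of $a$ and $v_2$ divides $M$. They are primitive, since $v_0$ is. They are distinct modulo $a$, and by \eqref{eq:sieve} there are at least $a^{c-1-o(1)}$ of them.

Put $J:=a^{1/(c-1)-\varepsilon}$. For nonzero $\nu=(\nu_2,\ldots,\nu_c)\in\Z^{c-1}$, the congruence $\sum_i\nu_iv_i\equiv0\pmod a$ has $\gcd(a,\nu)a^{c-2}$ solutions modulo $a$. The total over $0<|\nu|\leq J$ is at most
\[
a^{c-2}\sum_{q\mid a}q(3J/q)^{c-1}\leq a^{c-1-\varepsilon+o(1)}.
\]
So we can choose $v$ satisfying none of these congruences. The vectors of $\Z^c$ orthogonal to $v$ then form a lattice of rank $c-1$ and covolume $O(a)$ with no nonzero vector of norm at most $J$. By Minkowski's second theorem, this lattice has a basis of vectors of norm $O(a/J^{c-2})$. Adjoining the last $k$ standard basis vectors, we see that
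\[
\Gamma:=\{\nu\in\Z^m:\nu(v)=0\}
\]
has a basis $\nu^{(1)},\ldots,\nu^{(m-1)}$ of vectors of norm at most $S$.

\emph{Step 2: choosing the matrix.} Change the first column of $A^*$ by $O(\eta)$ to obtain a real matrix $(\lambda';B')$ that sends $v$ to $(a,0,\ldots,0)$. Then $(Y\lambda';Y^{1-\varepsilon}B')$ sends $v$ to $(b,0,\ldots,0)$. Since $v$ is primitive and $A_0v\equiv(b,0,\ldots,0)\pmod M$, there is also an integer matrix $A=(\lambda;B)$ with
\[
A\equiv A_0\pmod M,\qquad Av=(b,0,\ldots,0).
\]
Adding elements of $M\Gamma$ to the rows preserves these conditions. So we can arrange that $A=(Y\lambda';Y^{1-\varepsilon}B')+O(S)$, and then
\begin{equation}\label{eq:near}
(\lambda/Y;\,B/Y^{1-\varepsilon})=A^*+O(\eta)+O(Y^{-\varepsilon}).
\end{equation}
Hence $A\in\Omega$. In particular, $B$ has rank $c-1$.

\emph{Step 3: making the subgroup connected.} The lattice $W:=\Z^m\cap\ker B$ has rank $k+1\geq2$. Choose $v'$ such that $v,v'$ extend to a basis of $W$, and hence of $\Z^m$. Then the integers $\nu^{(i)}(v')$ have gcd $1$. For each prime $p$ dividing $b$ but not $M$, let $i(p)$ be the largest $i$ with $p\nmid\nu^{(i)}(v')$. Choose integers $n_1,\ldots,n_{m-1}\in[1,Y^\varepsilon]$, in this order, so that no such $p$ divides
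\[
\Bigl(\lambda+M\sum_in_i\nu^{(i)}\Bigr)(v').
\]
This is possible by \eqref{eq:sieve}, since each $p$ forbids one residue class at stage $i(p)$ and is unaffected by later choices. Replace $\lambda$ with $\lambda+M\sum_in_i\nu^{(i)}$. The change is $O(Y^{1-2\varepsilon})$, so \eqref{eq:near} still holds.

We claim that now $\lambda(W)=\Z$. A prime not dividing $M$ cannot divide both $\lambda(v)=b$ and $\lambda(v')$. If $p\mid M$, then $A\equiv A_0$ has rank $c$ modulo $p$. The reduction of $W$ is then the whole kernel of $B$ modulo $p$, as both have dimension $k+1$, and $\lambda$ does not vanish on this kernel. This proves the claim.

Finally, $\ker B\cap\Span G=\R v$, so Lemma~\ref{lem:face} gives $\Psi(A)=\lambda(\rho v/a)/r_\tau=Y/\gamma$. Since $|B|=O(Y^{1-\varepsilon})$, Lemma~\ref{lem:formula} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $T_0$ range over the $k$-dimensional subtori of $U$ that miss $Z$. There is at least one, since $U$ has $k$-dimensional subtori inside a coordinate hyperplane of $\T^n$. Only finitely many triples $(\gamma,a_0\bmod M,b_0\bmod M)$ arise. List them as $(\gamma_i,a_i,b_i)$ with $1\leq a_i,b_i\leq M$, and fix one $T_0$ for each. These triples define $\mathcal{P}$, and (1) follows from \eqref{eq:value}.

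For (2), it remains to show that $d+t\in\cS_k(U)$ for all sufficiently small $t\in\mathcal{P}\cap\mathcal{Q}_\kappa$. Fix $c/(c-1)<\kappa'<\kappa$. Suppose that $t$ belongs to the $i$-th set in the union, and write $t/\gamma_i=a'/b'$ in lowest terms. Since $t\in\mathcal{Q}_\kappa$, we have $a'=O(t^{-1/(\kappa-1)})$. Some multiple $(a,b)=j(a',b')$ is congruent to $(a_i,b_i)$ modulo $M$, and this property depends only on $j$ modulo $M$. So we can take $j$ bounded independently of $t$, but large enough that $a$ exceeds the threshold in Proposition~\ref{prop:prescribe} for $\kappa'$. For small $t$ we have $b/a=\gamma_i/t\geq a^{\kappa'-1}$, and the proposition applies.
\end{proof}

\section{A $3$-dimensional example}\label{sec:example}

The torus $U$ in Theorem~\ref{thm:example} is $U'\times\T$, where
\[
U':=\{(x,2x,3x,2x+2y,y,2y,3y):x,y\in\T\}.
\]
Jain and Kravitz \cite[Section 7]{JK} introduced $U'$ as an example with finite relative spectrum, and we recall their computation. Put $J:=[1/5,4/15]\cup[11/15,4/5]$. The inequalities $\|x\|,\|2x\|,\|3x\|\geq1/5$ hold exactly on $J\cup\{\pm2/5\}$, and $2J=[2/5,3/5]$ in $\T$. It follows that $D(U')=3/10$ and that, in the coordinates $(x,y)$,
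\[
Z(U')=(\{\pm2/5\}\times J)\cup(J\times\{\pm2/5\})\cup\{\pm(1/5,1/5),\pm(2/5,2/5)\}.
\]
Hence $D(U)=3/10$ and $Z(U)=Z(U')\times[1/5,4/5]$.

\subsection{The spectrum is sparse}

\begin{lemma}\label{lem:sparse}
The set $\cS_1(U)$ has finitely many accumulation points. Moreover, there is $\varepsilon>0$ such that for all $Y\geq1$, the set $\cS_1(U)-3/10$ has $O(Y^2)$ elements in $[1/Y,\varepsilon]$.
\end{lemma}

\begin{proof}
Let $T\subseteq U$ be a $1$-dimensional proper subtorus with $D(T)\geq3/10+1/Y$. The function $D$ is $3$-Lipschitz in each of $x$ and $y$. So $T$ misses the box
\[
\|x-2/5\|\leq1/(4Y),\qquad y\in[1/5,4/15],\qquad z\in[1/5,4/5],
\]
and also the box with $x$ and $y$ exchanged. Lemma~\ref{lem:box} gives primitive vectors $(O(Y),O(1),O(1))$ and $(O(1),O(Y),O(1))$ that vanish on $T$. If they are linearly independent, then they determine $T$, which leaves $O(Y^2)$ possibilities. Otherwise they agree up to sign and are bounded. Then $T$ lies in one of finitely many $2$-dimensional proper subtori $V\subseteq U$, and this list does not depend on $Y$.

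By \eqref{eq:JK}, each $\cS_1(V)$ can accumulate only at $D(V)$, which proves the first claim. If $D(V)>3/10$, then $V$ contributes nothing to the count in the second claim once $\varepsilon$ is small. If $D(V)=3/10$, then it contributes $O(Y)$ values, again by \eqref{eq:JK}.
\end{proof}

\subsection{The denominators are unbounded}

\begin{lemma}\label{lem:family}
Let $Q\in\N$ satisfy $Q\equiv2\pmod5$, and put $P:=2Q-1$. For all sufficiently large $j\in\N$, there is a $1$-dimensional proper subtorus $T\subseteq U$ with
\begin{equation}\label{eq:family}
\frac{1}{D(T)-3/10}=5+\frac{25PQj}{2(Q-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=5PQj$ and $\sigma:=2(P-Q)=2Q-2$, and let $T$ be given by $(x,y,z)=(Pt,-Qt,wt)$. Let $F(t)$ be the least distance from the first seven runners to the start, so that
\[
1/2-D(T)=\max_t\min\{F(t),\|wt\|\}.
\]
We have $F\leq1/5$, with equality exactly when $(Pt,-Qt)\in Z(U')$. At each such time $t_0$, one of $5Pt_0$ and $5Qt_0$ is an integer. So there are finitely many such times modulo $1$, and $wt_0\in\Z$ at all of them.

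If $Pt_0\equiv\pm2/5$, then the runners with speeds $2P$ and $3P$ stand at distance $1/5$ on opposite sides of the start. So $F$ decreases at rate at least $2P$ on both sides of $t_0$. Likewise, the rate is at least $2Q$ if $Qt_0\equiv\pm2/5$. The remaining possibility is $(Pt_0,-Qt_0)\equiv\pm(1/5,1/5)$, which occurs at $t_0=\pm2/5$. At $(1/5,1/5)$, the nearest runners are $x=1/5$, $y=1/5$, and $2x+2y=4/5$. There $F$ decreases at rate $P$ backwards in time and at rate $\max\{Q,\sigma\}=\sigma$ forwards. The point $-(1/5,1/5)$ is symmetric.

The least of all these rates is $\sigma$. Outside small neighborhoods of the times $t_0$, the function $F$ is bounded away from $1/5$. So for large $w$,
\[
1/2-D(T)=\max_{\epsilon\geq0}\min\{1/5-\sigma\epsilon,\ w\epsilon\}=\frac{w}{5(w+\sigma)},
\]
which rearranges to \eqref{eq:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
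Lemma~\ref{lem:sparse} shows that $\cS_1(U)$ has finitely many accumulation points. In Lemma~\ref{lem:family}, the integer $Q-1$ is coprime to $25PQ$. Taking $j$ large and coprime to $Q-1$, we find elements $s\in\cS_1(U)$ tending to $3/10$ for which the reduced denominator of $1/(s-3/10)$ tends to infinity.

Now let $g$ be a rational M\"obius transformation. The set $g(\cS_1(2))$ accumulates only at $g(0)$. If $g(0)=3/10$, then $1/(g(s)-3/10)=\alpha/s+\beta$ for some rationals $\alpha,\beta$. These numbers have bounded denominators as $s$ ranges over $\cS_1(2)\setminus\{0\}$. So finitely many sets $g(\cS_1(2))$ cannot cover $\cS_1(U)$.

Finally, suppose that $\mathcal{P}$ has properties (1) and (2) of Theorem~\ref{thm:exact}. It is nonempty by (1) and Lemma~\ref{lem:family}. For large $Y$, consider the pairs $(a,b)\equiv(a_1,b_1)\pmod M$ with $Y^{3/4}\leq a\leq2Y^{3/4}$ and $Y^{7/4}\leq b\leq2Y^{7/4}$. A positive proportion of them satisfy $\gcd(a,b)=\gcd(a_1,b_1,M)$. They therefore give $\gg Y^{5/2}$ distinct numbers $\gamma_1a/b$, all of order $1/Y$ and all in $\mathcal{P}\cap\mathcal{Q}_{9/4}$. By (2), these numbers lie in $\cS_1(U)-3/10$, which contradicts Lemma~\ref{lem:sparse}.
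\end{proof}

\end{document}
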